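\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}
\title{Inviscid Limit for Sub-Alfv\'enic Magnetohydrodynamic Flows\\ with No-Slip Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two dimensional MHD equations in a bounded domain with no-slip, perfectly conducting walls, when the viscosity $\nu$ and the resistivity $\eta$ vanish at the same rate. Take a smooth steady ideal flow whose flux function is extremal on the walls and whose speed there is less than $2\sqrt{\nu\eta}/(\nu+\eta)$ times the Alfv\'en speed. We show that finite energy solutions with converging initial data converge to it in $L^2$, uniformly on every bounded time interval. Nothing is assumed about the viscous solutions in the boundary layer. For unsteady flows we bound the limiting error by the variation of the Alfv\'en ratio along the walls. For potential flows the convergence persists for times $o(1/\nu)$, which is optimal.
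\end{abstract}

\section{Introduction}\label{intro}
A viscous, electrically conducting, incompressible fluid in a planar region $D$ obeys the equations of magnetohydrodynamics (MHD)
\begin{align}\label{MHD}
\begin{cases}
\partial_t u+u\cdot\nabla u-B\cdot\nabla B+\nabla p=\nu\Delta u+F\\
\partial_t B+u\cdot\nabla B-B\cdot\nabla u=\eta\Delta B\\
\dv u=\dv B=0\\
u=0,\quad B\cdot n=0,\quad \curl B=0\quad\text{on }\partial D\\
(u,B)(0)=(u_0,B_0).
\end{cases}
\end{align}
Here $u$ is the velocity, $B$ is the magnetic field measured as an Alfv\'en velocity, $p$ is the total pressure and $F$ is a force. The boundary conditions describe a no-slip, perfectly conducting wall. For $\nu=\eta=0$ one obtains the ideal system
\begin{align}\label{ideal}
\begin{cases}
\partial_t \bar u+\bar u\cdot\nabla \bar u-\bar B\cdot\nabla \bar B+\nabla \bar p=F\\
\partial_t \bar B+\bar u\cdot\nabla \bar B-\bar B\cdot\nabla \bar u=0\\
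\dv \bar u=\dv \bar B=0\\
\bar u\cdot n=\bar B\cdot n=0\quad\text{on }\partial D.
\end{cases}
\end{align}
The inviscid limit problem asks whether solutions of \eqref{MHD} converge in the energy norm to a smooth solution of \eqref{ideal} for as long as the latter exists. When $B=0$ this is the classical problem for the Navier-Stokes equations. It is open even if $\bar u$ is a uniform stream in a channel; in that case Vasseur and Yang \cite{VY} bound the limiting squared error by the cube of the slip velocity. A magnetic field tangent to the wall is expected to stabilize the boundary layer, see \cite{GP}. Nevertheless the problem over long times has remained open for MHD as well, see the introduction of \cite{GWX}. The known results are of two kinds.
\begin{enumerate}
\item Boundary layer expansions. The closest result is due to Liu, Xie and Yang \cite{LXY1}, \cite{LXY2}. They justify the Prandtl expansion for \eqref{MHD} over a flat wall, on a short time interval, when the tangential field does not vanish. The data are in $H^{m}$ with $m\geq 36$, and satisfy $u_0|_{\partial D}=0$ and further compatibility conditions. The steady viscous problem near shear flows is treated in \cite{LYZ}. Special data and anisotropic dissipation, with Dirichlet conditions for both fields, are treated in \cite{WX}.
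\item Convergence criteria. Following Kato \cite{Kato}, one assumes that the dissipation vanishes in a strip of width comparable to $\nu$. Recent criteria of this type for MHD are given in \cite{NTT}, \cite{LTT}.
\end{enumerate}
These results do not decide whether finite energy solutions that start near a uniform stream in a uniform parallel field stay near it, however strong the field.

The situation is better for second-grade fluids. Their generalized vorticity is carried by the flow, and this gives an a priori bound that takes the place of Kato's assumption and permits a boundary layer corrector much wider than $\nu$. Lopes Filho, Nussenzveig Lopes, Titi and Zang \cite{LNTZ1}, \cite{LNTZ2} obtained an unconditional inviscid limit in this way, and Luongo \cite{Luongo} did so in the presence of transport noise. Like the last paper, we use an energy estimate with a wide corrector.

System \eqref{MHD} also has a transported scalar, the flux function $\psi$, $B=\nabla^\perp\psi$. We solve the inviscid limit problem for steady flows whose flux function is extremal on the walls and which satisfy
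\begin{align}\label{subalf}
|\bar u|<\frac{2\sqrt{\nu\eta}}{\nu+\eta}\,|\bar B|\quad\text{on }\partial D .
\end{align}
For $\nu=\eta$ this says exactly that the flow is sub-Alfv\'enic at the wall. The wall may be curved, the time interval is arbitrary, and the initial velocities need only converge in $L^2$. To the best of our knowledge, this is the first unconditional inviscid limit for general finite energy solutions of \eqref{MHD} towards a flow that slips along the wall.

The proof has two parts. First, we cut off the corrector along level sets of $\psi$ instead of level sets of the distance from the wall. Testing the momentum equation with a field $f(\psi)B$ produces no Reynolds stress, because $\int f(\psi)\,u\cdot B$ is an invariant of ideal MHD. This invariant is familiar from the energy-Casimir method \cite{HMRW}. As a result the width of the corrector can stay fixed while $\nu\to0$. The cost is a viscous term, which we reduce to
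\begin{align}\label{wallterm}
\nu\int_0^T\int_{\partial D}|B|^3\,ds\,dt .
\end{align}
The energy equality shows only that \eqref{wallterm} is bounded. The second part of the proof is an a priori estimate showing that it always tends to zero. The no-slip condition freezes the field on the wall, so a concentration of the field cannot disappear quickly. On the other hand, a lasting concentration exerts a magnetic pressure that the fluid cannot balance.

Section \ref{results} contains the assumptions and the main statements. The estimate of \eqref{wallterm} is proved in Section \ref{wall}. In Section \ref{energy} we construct the corrector and derive the energy estimates, and in Section \ref{mainproof} we prove Theorem \ref{main}. Section \ref{potential} deals with potential flows over long times, and Section \ref{variable} with general unsteady flows satisfying \eqref{subalf}.

\section{Main Results}\label{results}
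The following assumptions are in force throughout.
\begin{hypothesis}\label{H1}\leavevmode
\begin{itemize}
\item $D$ is a smooth bounded domain of $\mathbb{R}^2$, or a periodic channel with flat walls.
\item $0<\nu\leq 1$ and $\eta=\lambda\nu$, where $\lambda>0$ is fixed.
\item $0<T<+\infty$ and $F\in L^2(0,T;L^2(D;\mathbb{R}^2))$.
\end{itemize}
\end{hypothesis}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2(D)$. For planar vectors, $X^\perp=(-X_2,X_1)$ and $X\wedge Y=X^\perp\cdot Y$. Also $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl X=\partial_1X_2-\partial_2X_1$. Let
$$H=\{X\in L^2(D;\mathbb{R}^2):\ \dv X=0,\ X\cdot n|_{\partial D}=0\},\qquad V=H\cap H^1_0(D;\mathbb{R}^2).$$
Each $B\in H$ equals $\nabla^\perp\psi$ for a flux function $\psi\in H^1(D)$ which is constant on each component of $\partial D$. We normalize all flux functions to vanish on one fixed component. We put $\omega=\curl u$ and $j=\curl B=\Delta\psi$. Bars denote the same quantities for \eqref{ideal}.

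We use the classical two dimensional theory, see \cite{DL}, \cite{ST}.
\begin{theorem}\label{classical}
For $u_0,B_0\in H$, system \eqref{MHD} has a unique weak solution with $u,B\in C([0,T];H)$, $u\in L^2(0,T;V)$ and $B\in L^2(0,T;H^1)$. For every $t_1>0$ both fields belong to $L^2(t_1,T;H^2)\cap H^1(t_1,T;H)$, and \eqref{MHD} holds almost everywhere. Moreover
\begin{align}\label{energyeq}
\frac12\frac{d}{dt}\left(\|u\|^2+\|B\|^2\right)+\nu\|\omega\|^2+\eta\|j\|^2=\langle F,u\rangle .
\end{align}
\end{theorem}
We call $(u^\nu,B^\nu)$ the solution with data $u_0^\nu,B_0^\nu\in H$. For the inviscid limit we assume the following.
\begin{hypothesis}\label{H2}\leavevmode
\begin{itemize}
\item $(\bar u,\bar B)$ is a smooth solution of \eqref{ideal} on $[0,T]\times\overline D$.
\item There are constants $c_\pm$ such that $c_-<\bar\psi_0<c_+$ in $D$ and $\partial D=\Gamma_-\cup\Gamma_+$, where $\Gamma_\pm=\{x\in\partial D:\bar\psi_0(x)=c_\pm\}$. One of $\Gamma_\pm$ may be empty.
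\item $\|u_0^\nu-\bar u_0\|+\|B_0^\nu-\bar B_0\|+\|\psi_0^\nu-\bar\psi_0\|_{L^\infty}\to0$ as $\nu\to 0$.
\end{itemize}
\end{hypothesis}
We measure the error by
$$\mathcal{D}_\nu(T)=\sup_{t\in[0,T]}\left(\|u^\nu-\bar u\|^2+\|B^\nu-\bar B\|^2\right)+\nu\int_0^T\left(\|\nabla u^\nu\|^2+\|\nabla B^\nu\|^2\right)dt .$$
\begin{theorem}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $g_-,g_+\in C^1([0,T])$ satisfy
$$g^*:=\max_{\pm}\max_{[0,T]}|g_\pm|<\frac{2\sqrt\lambda}{1+\lambda},\qquad\text{and set}\qquad S=\max_\pm\sup_{[0,T]\times\Gamma_\pm}|\bar u-g_\pm\bar B| .$$
Then
$$\limsup_{\nu\to0}\mathcal{D}_\nu(T)\leq CS^3 .$$
The constant depends only on $D,\lambda,T,c_+-c_-,g^*$ and on bounds for $g_\pm'$ and $\sup_t\|(\bar u,\bar B)\|_{W^{1,\infty}}$. In particular, the inviscid limit holds if $\bar u=g_\pm(t)\bar B$ on $\Gamma_\pm$.
\end{theorem}
For steady flows the last condition is automatic.
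\begin{corollary}\label{steady}
Assume Hypotheses \ref{H1} and \ref{H2}, with $(\bar u,\bar B)$ independent of time and each of $\Gamma_\pm$ connected or empty. If \eqref{subalf} holds, then $\mathcal{D}_\nu(T)\to0$ for every $T>0$.
\end{corollary}
\begin{proof}
Let $U$ and $\bar\beta$ be the tangential components of $\bar u$ and $\bar B$ on $\partial D$, and let $s$ be the arclength. By \eqref{subalf}, $\bar\beta\neq0$. On the wall the second equation of \eqref{ideal} gives $U\partial_s\bar\beta=\bar\beta\partial_sU$. Hence the Alfv\'en ratio $U/\bar\beta$ is constant on each component, and Theorem \ref{main} applies with $S=0$.
\end{proof}
\begin{remark}
In a channel, Corollary \ref{steady} covers all shear flows $\bar u=U(x_2)e_1$, $\bar B=\bar\beta(x_2)e_1$ with $\bar\beta>0$ that satisfy \eqref{subalf}. Away from the walls they may be super-Alfv\'enic and unstable. In any smooth domain, Theorem \ref{main} applies with $S=0$ to $\bar u=g\bar B$, $|g|<2\sqrt\lambda/(1+\lambda)$, where $\bar\psi$ is the first Dirichlet eigenfunction.
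\end{remark}
\begin{remark}
The condition on $\psi_0^\nu$ holds if $B_0^\nu\to\bar B_0$ in $L^p$ for some $p>2$. No rate of convergence and no compatibility condition is required. The impulsive start $(u_0^\nu,B_0^\nu)=(\bar u_0,\bar B_0)$ is allowed.
\end{remark}
\begin{remark}
When $S>0$, Theorem \ref{main} does not give convergence. It is then a bound of the type in \cite{VY}, with the slip velocity replaced by $\bar u-g_\pm\bar B$. For such flows we prove convergence only under a bound on $B^\nu$, see Theorem \ref{conditional}. Thus our results do not contain the short time expansion of \cite{LXY2}. We make no claim of convergence when \eqref{subalf} fails.
\end{remark}
From now on we omit the superscript $\nu$. Constants written $C_D$ depend only on $D$.

\section{The Magnetic Field on the Wall}\label{wall}
Hypothesis \ref{H2} is not used in this section. Fix $K_0\geq\|u_0\|+\|B_0\|+\|F\|_{L^1(0,T;L^2)}$ and put
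$$N(t)=1+\|u(t)\|_{H^1}+\|B(t)\|_{H^1}.$$
This function is continuous on $(0,T]$. In this section constants depend only on $D,\lambda,K_0$ and on their subscripts. They do not depend on $T$. From \eqref{energyeq} and the inequality $\|X\|_{H^1}\leq C_D(\|X\|+\|\curl X\|)$, valid for $X\in H\cap H^1$, we get
\begin{align}\label{basic}
\|u\|+\|B\|\leq C,\qquad N^2\leq C_D\left(\|\omega\|^2+\|j\|^2\right)+C,\qquad \nu\int_0^TN^2dt\leq C(1+\nu T).
\end{align}
\begin{proposition}\label{key}
For every $\epsilon>0$ there are $C_\epsilon,\nu_\epsilon>0$ such that, for $\nu\leq\nu_\epsilon$,
$$\int_0^T\int_{\partial D}|B|^3\,ds\,dt\leq\epsilon\int_0^TN^2dt+C_\epsilon(1+T).$$
Consequently \eqref{wallterm} tends to zero when $\nu(1+T)\to0$.
\end{proposition}

\subsection{Preliminaries}
Let $z=\operatorname{dist}(x,\partial D)$ and let $s$ be the arclength coordinate of the nearest boundary point. In a collar $D_0=\{z<z_0\}$ these are smooth coordinates, and $dx=\mathcal{J}\,ds\,dz$ with $\frac12\leq\mathcal{J}\leq2$. The field $\tau=\nabla^\perp z$ has unit length, is divergence free and is tangent to the level curves of $z$. We write $\partial_z=\nabla z\cdot\nabla$ and $\partial_\tau=\tau\cdot\nabla$. For any function $\phi$,
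$$\nabla^\perp\phi\cdot\tau=\partial_z\phi,\qquad\nabla^\perp\phi\cdot\nabla z=-\partial_\tau\phi .$$
Let $\beta=\partial_z\psi|_{\partial D}$, so that $|B|=|\beta|$ on $\partial D$. Since $u$ and $B\cdot\nabla z$ vanish on the wall, the Hardy and trace inequalities give
\begin{gather}
\|u/z\|_{L^2(D_0)}+\|(B\cdot\nabla z)/z\|_{L^2(D_0)}\leq C_DN,\label{hardy}\\
\|\beta\|_{H^{1/2}(\partial D)}\leq CN,\qquad \sup_{0\leq r<z_0}\int_{\{z=r\}}\left(|u|^2+|B|^2\right)\leq CN.\label{trace}
\end{gather}
Set $\TT(X)=X\otimes X-\frac12|X|^2\operatorname{Id}$. For $X\in H\cap H^1$ we have $\dv\TT(X)=(\curl X)X^\perp$. Hence, for $Y\in H^1$,
\begin{align}\label{stress}
\int_D(\curl X)\,X\wedge Y=-\int_D\TT(X):\nabla Y-\frac12\int_{\partial D}|X|^2\,Y\cdot n .
\end{align}
With a modified pressure $P$, system \eqref{MHD} reads
\begin{align}\label{lamb}
\partial_tu+\omega u^\perp-jB^\perp+\nabla P=\nu\Delta u+F,\qquad \partial_t\psi+u\cdot\nabla\psi=\eta j .
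\end{align}
Since $u$ and $j$ vanish on $\partial D$, the boundary values of $\psi$ do not depend on time. If $\Theta$ is smooth in $x$, of class $C^1$ in $t$, and vanishes on $\partial D$, then
\begin{align}\label{test}
\frac{d}{dt}\langle u,\nabla^\perp\Theta\rangle=\langle u,\nabla^\perp\partial_t\Theta\rangle-\int_D(\omega u-jB)\cdot\nabla\Theta+\langle\nu\Delta u+F,\nabla^\perp\Theta\rangle .
\end{align}
Finally, we need Hopf's logarithmic cut-off \cite{Hopf}. For $0<\mu<1$ there are $R_\mu>1$ and a smooth $\kappa_\mu:\mathbb{R}\to[0,1]$ with
\begin{align}\label{hopf}
\kappa_\mu=1\text{ on }(-\infty,1],\qquad\kappa_\mu=0\text{ on }[R_\mu,\infty),\qquad|\kappa_\mu'(r)|\leq\frac{\mu}{1+|r|}.
\end{align}

\subsection{Freezing of the Field and Balance of Forces}
Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\geq0$ and $\int\chi=1$. Given $x_0\in\partial D$ with coordinate $s_0$ and a small $\ell>0$, let $\Sigma$ be the arc $|s-s_0|\leq\ell$ of $\partial D$, and let
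$$Z(t)=\int_\Sigma\beta(t,s)\,\chi\Big(\frac{s-s_0}{\ell}\Big)ds .$$
In the next two lemmas $\gamma\in(0,1)$ is arbitrary and $\ell\leq\ell_\gamma$, where $\ell_\gamma>0$ depends only on $\gamma$ and $D$. The first lemma says that $Z$ changes slowly.
\begin{lemma}\label{frozen}
There is a locally absolutely continuous function $\Lambda$ on $(0,T]$ such that
$$|\Lambda-Z|\leq C\gamma\ell N,\qquad|\Lambda'|\leq(C\gamma+C_\gamma\nu)\left(N^2+\ell^{-2}\right).$$
\end{lemma}
\begin{proof}
We work in the collar of the boundary component containing $x_0$. Let $c$ be the value of $\psi$ on this component. Put $h=\gamma^2\ell$ and
$$\varrho(z)=\frac{\gamma}{z^2}1_{\{e^{-1/\gamma}h<z<h\}},\qquad \tilde\chi=\frac{1}{\mathcal{J}}\chi\Big(\frac{s-s_0}{\ell}\Big),\qquad\Lambda=\int_D(\psi-c)\,\tilde\chi\,\varrho\,dx .$$
Then $\int z\varrho(z)\,dz=1$. For $z<h$,
$$\Big|\frac{\psi(s,z)-c}{z}-\beta(s)\Big|\leq\int_0^h|\partial_z^2\psi|\,dz'\leq h^{1/2}\Big(\int_0^h|\nabla B|^2dz'\Big)^{1/2}.$$
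Integration in $s$ and $z$ gives $|\Lambda-Z|\leq C(h\ell)^{1/2}N=C\gamma\ell N$.

By \eqref{lamb},
$$\Lambda'=\eta\int_D j\tilde\chi\varrho-\int_D\tilde\chi\varrho\,(u\cdot\tau)\,\partial_\tau\psi-\int_D\tilde\chi\varrho\,(u\cdot\nabla z)\,\partial_z\psi .$$
Since $\|\tilde\chi\varrho\|\leq C_\gamma\ell^{-1}$, the first term is bounded by $C_\gamma\nu\ell^{-1}N$. Since $\varrho\leq\gamma z^{-2}$ and $\partial_\tau\psi=-B\cdot\nabla z$, the second is bounded by $C\gamma N^2$ by \eqref{hardy}.

For the third term, write $u=\nabla^\perp\phi$ with $\phi=0$ on our boundary component. Then $|\phi|/z^2\leq z^{-1}\int_0^z|u|\,dz'/z'$. By Hardy's inequality and \eqref{hardy}, the $L^2$ norm of $\phi/z^2$ in the collar is at most $CN$. We use $u\cdot\nabla z=-\partial_\tau\phi$ and integrate by parts along the level curves of $z$:
$$\Big|\int_D\tilde\chi\varrho\,\partial_\tau\phi\,\partial_z\psi\Big|=\Big|\int_D\varrho\,\phi\,\partial_\tau(\tilde\chi\,\partial_z\psi)\Big|\leq C\gamma N\left(N+\ell^{-1}\right).$$
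Young's inequality gives the bound on $\Lambda'$.
\end{proof}

The second lemma bounds the magnetic pressure on $\Sigma$. It is related to the fact that steady $H^1$ Euler flows vanishing on a wall have constant pressure there, see \cite{Amick}.
\begin{lemma}\label{force}
For every interval $J\subset(0,T]$,
$$\frac1\ell\int_J\int_\Sigma\beta^2\,ds\,dt\leq C_\gamma+(C\gamma+C_\gamma\nu)\int_J\left(N^2+\ell^{-2}\right)dt .$$
\end{lemma}
\begin{proof}
There is $\varphi_0\in C_c^\infty(\mathbb{R}^2)$, depending only on $\gamma$, with
$$\partial_1\varphi_0(y_1,0)\geq1_{[-2,2]}(y_1)-\gamma,\qquad|\nabla^2\varphi_0|\leq\gamma .$$
Indeed, one takes any function with the first property and replaces it by $L\varphi_0(\cdot/L)$ with $L$ large. Choose axes with origin $x_0$ and $e_1=\tau(x_0)$, and set $\varphi(x)=\varphi_0(x/\ell)$. As $\ell\to0$ the rescaled boundary converges locally in $C^1$ to its tangent line, uniformly in $x_0$. So $\ell\,\partial_\tau\varphi\geq1_\Sigma-2\gamma$ on $\partial D$ for $\ell\leq\ell_\gamma$.

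Apply \eqref{stress} to $u$ and $B$ with $Y=\nabla^\perp\varphi$, for which $Y\cdot n=\partial_\tau\varphi$. With \eqref{basic} and \eqref{trace} we obtain
\begin{align}\label{force1}
\int_D(\omega u-jB)\cdot\nabla\varphi&=\frac12\int_{\partial D}\beta^2\partial_\tau\varphi-\int_D\left(\TT(u)-\TT(B)\right):\nabla\nabla^\perp\varphi\notag\\
&\geq\frac{1}{2\ell}\int_\Sigma\beta^2-C\gamma\left(\ell^{-1}N+\ell^{-2}\right).
\end{align}
Now let $\mu=\gamma/(1+\|\varphi_0\|_{C^1})$, $h=\mu^2\ell/R_\mu$ and $\kappa=\kappa_\mu(z/h)$. Split $\varphi=\kappa\varphi+\Theta$. The function $\kappa$ is supported in $\{z\leq\mu^2\ell\}$, where $u$ and $B$ have $L^2$ norm at most $C\mu(\ell N)^{1/2}$ by \eqref{trace}. Its gradient is parallel to $\nabla z$ and bounded by $\mu/z$. Therefore \eqref{hardy} yields
\begin{align}\label{force2}
\Big|\int_D(\omega u-jB)\cdot\nabla(\kappa\varphi)\Big|\leq C\mu\|\varphi_0\|_{C^1}\left(\ell^{-1/2}N^{3/2}+N^2\right)\leq C\gamma\left(N^2+\ell^{-2}\right).
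\end{align}
The function $\Theta$ belongs to $C_c^\infty(D)$ and satisfies $\|\nabla\Theta\|\leq C_\gamma$ and $\|\Delta\Theta\|\leq C_\gamma\ell^{-1}$. Also $\langle\Delta u,\nabla^\perp\Theta\rangle=-\langle\omega,\Delta\Theta\rangle$. Integrating \eqref{test} over $J$ gives
\begin{align}\label{force3}
\Big|\int_J\int_D(\omega u-jB)\cdot\nabla\Theta\Big|\leq C_\gamma+C_\gamma\nu\int_J\ell^{-1}N\,dt .
\end{align}
The claim follows from \eqref{force1}, \eqref{force2} and \eqref{force3}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
\begin{proof}
\emph{Step 1: locating a concentration.} On the curve $\partial D$, the embedding $H^{1/6}\subset L^3$ and interpolation give $\|\cdot\|_{L^3}^3\leq C\|\cdot\|_{L^2}^2\|\cdot\|_{H^{1/2}}$. By \eqref{trace},
\begin{align}\label{critical}
\int_{\partial D}|\beta|^3\leq CN^2 .
\end{align}
As a function of $x_0$, the quantity $\beta_\ell=Z/\ell$ is a mollification of $\beta$. Thus $\|\beta-\beta_\ell\|_{L^2}^2\leq C\ell N^2$, and so $\|\beta-\beta_\ell\|_{L^3}^3\leq C\ell N^3$. Moreover $\|\beta_\ell\|_{L^3}^3\leq CN\|\beta_\ell\|_{L^\infty}$. Hence there is a constant $C_1$ such that
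\begin{align}\label{detect}
\int_{\partial D}|\beta|^3\leq C_1\Big(\ell N^3+\ell^{-1}N\max_{x_0}|Z|\Big).
\end{align}
Let $N_*$ be a large number, chosen below. Call a time $t_0$ \emph{bad} if
$$N(t_0)\geq N_*\qquad\text{and}\qquad\int_{\partial D}|\beta(t_0)|^3\geq\epsilon N(t_0)^2.$$
Put $a=\epsilon/(2C_1)$. At a bad time we take $\ell=a/N(t_0)$. Then \eqref{detect} provides a point $x_0$ with $|Z(t_0)|\geq a^2$.

\emph{Step 2: concentrations cannot last.} We claim that there are $K,N_*,\nu_\epsilon$, depending on $\epsilon$, with the following property. If $\nu\leq\nu_\epsilon$ and $I\subset(0,T]$ is an interval with $\int_IN^2dt\leq K$, then
\begin{align}\label{claim}
N(t_0)^2|I|\leq\epsilon K\quad\text{for every bad }t_0\in I .
\end{align}
Suppose that \eqref{claim} fails at $t_0$. Take $\ell$ and $x_0$ from Step 1, and an interval $J\subset I$ containing $t_0$ with $|J|=\epsilon K/N(t_0)^2$. Then
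$$\ell^{-2}|J|=\frac{\epsilon K}{a^2},\qquad\int_J\left(N^2+\ell^{-2}\right)dt\leq C_2K,\qquad\text{where } C_2=1+\frac{\epsilon}{a^2}.$$
Lemma \ref{frozen}, with a parameter $\gamma_1$, shows that for $t\in J$
$$a^2\leq|Z(t)|+C\gamma_1\ell N(t)+C\gamma_1a+(C\gamma_1+C_{\gamma_1}\nu)C_2K .$$
We will arrange that
\begin{align}\label{arrange}
C\gamma_1a+(C\gamma_1+C_{\gamma_1}\nu)C_2K\leq a^2/2 .
\end{align}
Since $Z^2\leq C\ell\int_\Sigma\beta^2$, it follows that
$$\frac{a^4}{8}\leq C\ell\int_\Sigma\beta^2+C\gamma_1^2\ell^2N^2\quad\text{on }J .$$
Divide by $\ell^2$, integrate over $J$, and apply Lemma \ref{force} with a parameter $\gamma_2$. The result is
\begin{align}\label{contra}
\frac{\epsilon a^2}{8}K\leq C\gamma_2C_2K+C_{\gamma_2}+C\gamma_1^2K+C_{\gamma_2}\nu C_2K .
\end{align}
Choose, in this order, $\gamma_2$ small, $K$ large, $\gamma_1$ small and $\nu_\epsilon$ small, so that \eqref{arrange} holds and each term on the right of \eqref{contra} is less than $\epsilon a^2K/32$. Finally choose $N_*$ so large that $\ell\leq a/N_*$ is admissible in Step 1 and in both lemmas. Then \eqref{contra} is false, which proves \eqref{claim}.

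\emph{Step 3: summation.} Divide $(0,T]$ into at most $1+K^{-1}\int_0^TN^2dt$ intervals $I$ with $\int_IN^2dt\leq K$. By \eqref{claim}, the integral of $N^2$ over the bad times in $I$ is at most $\epsilon K$. We use \eqref{critical} at bad times. At all other times $\int_{\partial D}|\beta|^3\leq\epsilon N^2+CN_*^2$. Altogether
$$\int_0^T\int_{\partial D}|\beta|^3\leq C\epsilon\int_0^TN^2dt+C\epsilon K+CN_*^2T .$$
This is the first assertion, after renaming $\epsilon$. The second follows from \eqref{basic}, since $\epsilon$ is arbitrary.
\end{proof}

\section{Energy Estimates}\label{energy}
We now work under the assumptions of Theorem \ref{main}. Let $\mu\in(0,1)$ be a parameter, which will be fixed in Section \ref{mainproof} in terms of $D,\lambda$ and $g^*$. From now on $C$ depends only on $\mu$ and on the quantities listed in Theorem \ref{main}.

Put $R=R_\mu$ and $\delta_1=(c_+-c_-)/(8R)$. For $0<\delta\leq\delta_1$ define
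\begin{gather*}
\xi_\delta(r)=1-\kappa_\mu\Big(\frac{r-c_-}{\delta}\Big)-\kappa_\mu\Big(\frac{c_+-r}{\delta}\Big),\\
f(t,r)=g_-(t)+\big(g_+(t)-g_-(t)\big)\,\kappa_\mu\Big(\frac{c_+-r}{\delta_1}\Big),\qquad f_\delta=f\xi_\delta .
\end{gather*}
We suppress the time variable in $f$ and $f_\delta$. We have $0\leq\xi_\delta\leq1$, $|f|\leq g^*<1$ and $f(c_\pm)=g_\pm$. The function $f_\delta$ vanishes outside $[c_-+\delta,c_+-\delta]$. On this interval \eqref{hopf} gives
\begin{align}\label{fprime}
|\partial_rf_\delta(r)|\leq\frac{3\mu}{r-c_-+\delta}+\frac{3\mu}{c_+-r+\delta}.
\end{align}
Given $\delta$, we only consider $\nu$ so small that $\|\psi_0-\bar\psi_0\|_{L^\infty}\leq\delta/2$. The maximum principle for \eqref{lamb} then gives
\begin{align}\label{maxpr}
c_--\delta/2\leq\psi\leq c_++\delta/2\ \text{ in }D,\qquad|\psi-c_\pm|\leq\delta/2\ \text{ on }\Gamma_\pm .
\end{align}
The ideal flux function satisfies $\partial_t\bar\psi+\bar u\cdot\nabla\bar\psi=0$, and $\bar\psi=c_\pm$ on $\Gamma_\pm$ at all times. Set
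\begin{gather*}
w=u-\bar u,\qquad b=B-\bar B,\qquad\theta=\psi-\bar\psi,\qquad E=\tfrac12\left(\|w\|^2+\|b\|^2\right),\\
M=f_\delta(\psi)B,\qquad\bar M=f(\bar\psi)\bar B,\qquad m=M-\bar M,\qquad\tilde m=(\partial_tf_\delta)(\psi)B-(\partial_tf)(\bar\psi)\bar B .
\end{gather*}
The fields $M$ and $\bar M$ belong to $H$. On $\Gamma_\pm$ we have $M=0$ and $\bar M=g_\pm\bar B$. So $m$ is a boundary layer corrector: if $S=0$, then $w-m$ vanishes on the wall. The next identity shows that it creates no convective term containing $\partial_rf_\delta$.
\begin{lemma}\label{identity}
For almost every $t$,
$$\frac{d}{dt}\big(E-\langle w,m\rangle\big)=Q-\langle w,\tilde m\rangle+\nu\langle\Delta u,w-m\rangle-\eta\int_Dj\big(j-\bar j-f_\delta(\psi)(\omega-\bar\omega)\big),$$
where
$$Q=-\int_D\big(\TT(w)-\TT(b)\big):\nabla(\bar u-\bar M)+\int_D\bar j\,b\wedge(w-m)+\int_D\bar\omega\,w\wedge m .$$
\end{lemma}
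\begin{proof}
Let $\zeta=\omega-\bar\omega$ and $k=j-\bar j$. Subtract \eqref{ideal} from \eqref{MHD} and test with $(w,b)$. All fields are tangent to the wall and $j$ vanishes there, so
\begin{align}\label{relative}
E'=-\int_D\big(\TT(w)-\TT(b)\big):\nabla\bar u+\int_D\bar j\,b\wedge w+\nu\langle\Delta u,w\rangle-\eta\int_Djk .
\end{align}
Since $m\in H$, the first equation in \eqref{lamb} and its ideal counterpart give
$$\langle\partial_tw,m\rangle=\int_D\big(-\zeta u-\bar\omega w+kB+\bar jb\big)\wedge m+\nu\langle\Delta u,m\rangle .$$
Since $u\cdot\nabla\psi=u\wedge B$, the equations for $\psi$ and $\bar\psi$ give
$$\partial_tm=\tilde m+\nabla^\perp\big(\bar u\wedge\bar M-u\wedge M+\eta f_\delta(\psi)j\big).$$
The function in brackets vanishes on $\partial D$, and $u\wedge M-\bar u\wedge\bar M=u\wedge m+w\wedge\bar M$. Therefore
$$\langle w,\partial_tm\rangle=\langle w,\tilde m\rangle+\int_D\zeta\big(u\wedge m+w\wedge\bar M-\eta f_\delta(\psi)j\big).$$
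When we add the two formulas, the terms $\zeta\,u\wedge m$ cancel. Moreover $B\wedge m=-b\wedge\bar M$, because $M$ is parallel to $B$ and $\bar M$ is parallel to $\bar B$. We are left with
$$\frac{d}{dt}\langle w,m\rangle=\int_D(\zeta w-kb)\wedge\bar M-\int_D(\bar\omega w-\bar jb)\wedge m+\langle w,\tilde m\rangle+\nu\langle\Delta u,m\rangle-\eta\int_Df_\delta(\psi)\zeta j .$$
By \eqref{stress}, the first integral equals $-\int_D(\TT(w)-\TT(b)):\nabla\bar M$. Subtracting from \eqref{relative} proves the lemma.
\end{proof}

The derivative of $f_\delta$ does enter the viscous term, through
\begin{align}\label{curlM}
\curl M=f_\delta(\psi)j+\partial_rf_\delta(\psi)|B|^2 .
\end{align}
We estimate it by a version with boundary term of an inequality of Lions and Villani \cite{LV}.
\begin{lemma}\label{quartic}
For almost every $t$,
$$\big\|\partial_rf_\delta(\psi)|B|^2\big\|^2\leq C_D\mu^2\Big(N^2+\frac1\delta\int_{\partial D}|B|^3\Big).$$
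\end{lemma}
\begin{proof}
Let $\rho$ be either $\psi-c_-+\delta$ or $c_+-\psi+\delta$. Then $|\nabla\rho|=|B|$, and $\rho\geq\delta/2$ by \eqref{maxpr}. Put $Y=\int_D\rho^{-2}|\nabla\rho|^4$. An integration by parts gives
$$Y=\int_D\frac{\dv(|\nabla\rho|^2\nabla\rho)}{\rho}-\int_{\partial D}\frac{|\nabla\rho|^2\partial_n\rho}{\rho}\leq4Y^{1/2}\|\nabla B\|+\frac2\delta\int_{\partial D}|B|^3 .$$
Hence $Y\leq16\|\nabla B\|^2+4\delta^{-1}\int_{\partial D}|B|^3$. Now apply \eqref{fprime}.
\end{proof}

It remains to bound the size of the corrector. Let
$$\mathcal{L}(t)=\{x\in D:\xi_\delta(\psi(t,x))\neq1\},\qquad A(\delta)=\big|\{x\in D:\bar\psi_0(x)\notin[c_-+3R\delta,c_+-3R\delta]\}\big| .$$
By Hypothesis \ref{H2}, $A(\delta)\to0$ as $\delta\to0$.
\begin{lemma}\label{size}
There is $C_\delta$, depending also on $K_0$ but not on $\nu$ or $T$, such that for $t\in[0,T]$
\begin{gather}
|\mathcal{L}(t)|\leq A(\delta)+C_\delta\sqrt{\nu T},\label{area}\\
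\|m\|\leq g^*\|b\|+C\|\theta\|+C|\mathcal{L}|^{1/2},\qquad\|m\|^2+\|\tilde m\|^2\leq C\left(E+|\mathcal{L}|\right),\label{msize}\\
\|\theta(t)\|^2\leq CE(0)+C\int_0^tE\,dt'+\eta^2\int_0^T\|j\|^2dt'.\label{thetasize}
\end{gather}
\end{lemma}
\begin{proof}
Let $G:\mathbb{R}\to[0,1]$ be smooth, equal to $1$ outside $[c_-+R\delta,c_+-R\delta]$ and equal to $0$ on $[c_-+2R\delta,c_+-2R\delta]$. Then $|\mathcal{L}|\leq\int_DG(\psi)$ and $\int_DG(\psi_0)\leq A(\delta)$. By \eqref{lamb}, the time derivative of $\int_DG(\psi)$ is $\eta\int_DG'(\psi)j$. So \eqref{area} follows from \eqref{energyeq} and the Cauchy-Schwarz inequality.

The first bound in \eqref{msize} follows from
\begin{align}\label{msplit}
m=f_\delta(\psi)b+\big(f(\psi)-f(\bar\psi)\big)\bar B+f(\psi)\big(\xi_\delta(\psi)-1\big)\bar B .
\end{align}
The same decomposition applies to $\tilde m$. Since $\theta$ vanishes on a boundary component, $\|\theta\|\leq C_D\|b\|$, and the second bound follows. Finally, $\partial_t\theta+u\cdot\nabla\theta=-w\cdot\nabla\bar\psi+\eta j$. Testing with $\theta$ gives \eqref{thetasize}.
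\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}
We first let $\nu\to0$ with $\delta$ fixed, and then let $\delta\to0$. The symbols $O(\cdot)$ and $o(1)$ refer to the first limit and are uniform in $t\in[0,T]$.

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
The part of the slip that is not corrected by $m$ is removed by Kato's corrector \cite{Kato}. If $S=0$, let $\Theta=0$. Otherwise let $\sigma(t,s)=(\bar u-\bar M)\cdot\tau|_{\partial D}$, so that $|\sigma|\leq S$, and let
$$h=\frac{\mu\nu}{S},\qquad\Theta=\sigma(t,s)\,z\,\chi_0(z/h).$$
Here $\chi_0$ is a fixed smooth function, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. In both cases $v=\nabla^\perp\Theta$ equals $\bar u-\bar M$ on $\partial D$, so $w-m+v\in V$. For $S>0$ and small $\nu$, direct differentiation gives
\begin{equation}\label{kato}
\begin{gathered}
|\partial_z\Theta|\leq C_DS,\qquad|\partial_\tau\Theta|=O(\nu),\qquad\|v\|+\|\partial_tv\|=O(\nu^{1/2}),\\
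\|\Delta\Theta\|\leq C_DSh^{-1/2}+O(\nu^{1/2}).
\end{gathered}
\end{equation}
Consider the corrected energy
$$\mathcal{E}=E-\langle w,m\rangle+\langle u,v\rangle .$$
We add Lemma \ref{identity} and \eqref{test}. The viscous terms combine into
$$\nu\langle\Delta u,w-m+v\rangle=-\nu\langle\omega,\curl(w-m+v)\rangle .$$
Using \eqref{curlM}, we find $\mathcal{E}'=I_1+I_2+I_3+I_4+I_5$, where
\begin{align*}
I_1&=-\nu\|\omega\|^2-\eta\|j\|^2+(\nu+\eta)\int_Df_\delta(\psi)\,\omega j,\\
I_2&=\nu\int_D\omega\,\partial_rf_\delta(\psi)|B|^2,\\
I_3&=\nu\int_D\omega\curl(\bar u-\bar M)+\eta\int_Dj\big(\bar j-f_\delta(\psi)\bar\omega\big),\\
I_4&=-\nu\int_D\omega\Delta\Theta-\int_D(\omega u-jB)\cdot\nabla\Theta+\langle u,\partial_tv\rangle+\langle F,v\rangle,\\
I_5&=Q-\langle w,\tilde m\rangle .
\end{align*}
By assumption, $\vartheta:=g^*(1+\lambda)/(2\sqrt\lambda)<1$. Together with \eqref{basic} this gives $c_0>0$, depending only on $D,\lambda,g^*$, such that
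$$I_1\leq-(1-\vartheta)\left(\nu\|\omega\|^2+\eta\|j\|^2\right)\leq-2c_0\nu N^2+O(\nu).$$
Young's inequality and Lemma \ref{quartic} give
$$I_2\leq C_D\mu\nu N^2+\frac{C_D\nu}{\delta}\int_{\partial D}|B|^3,\qquad I_3\leq\mu\nu N^2+O(\nu).$$
If $S=0$, then $I_4=0$. If $S>0$, then $\Theta$ is supported in $\{z\leq h\}$. We split $\nabla\Theta$ into its normal and tangential parts and use \eqref{hardy} and \eqref{kato}:
$$\Big|\int_D(\omega u-jB)\cdot\nabla\Theta\Big|\leq C_DShN^2+O(\nu)N\leq C_D\mu\nu N^2+O(\nu).$$
Also $\nu\|\omega\|\|\Delta\Theta\|\leq C_D\mu\nu N^2+\mu^{-1}\nu\|\Delta\Theta\|^2$. In either case
$$I_4\leq C_D\mu\nu N^2+C_D\mu^{-2}S^3+O(\nu^{1/2})\left(1+\|F\|\right).$$
Finally, \eqref{msize} gives $I_5\leq C(E+|\mathcal{L}|)$.

We now fix $\mu$ so small that the multiples of $\mu\nu N^2$ above add up to at most $c_0\nu N^2$. Then
\begin{align}\label{differential}
\mathcal{E}'+c_0\nu N^2\leq C\left(E+|\mathcal{L}|+S^3\right)+\frac{C_D\nu}{\delta}\int_{\partial D}|B|^3+O(\nu^{1/2})\left(1+\|F\|\right).
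\end{align}
Because $\delta$ is fixed, Proposition \ref{key} shows that the time integral of the boundary term is $o(1)$.

To compare $\mathcal{E}$ with $E$, we use \eqref{msize} and $g^*<1$:
\begin{align}\label{coercive}
|\mathcal{E}-E|\leq\frac{1+g^*}{2}E+C\|\theta\|^2+C|\mathcal{L}|+O(\nu^{1/2}).
\end{align}
The function $\mathcal{E}$ is continuous on $[0,T]$. Moreover $E(0)=o(1)$ and $\eta^2\int_0^T\|j\|^2dt=O(\nu)$. We integrate \eqref{differential} and use \eqref{coercive}, \eqref{area} and \eqref{thetasize}:
$$E(t)+\nu\int_0^tN^2dt'\leq C\int_0^tE\,dt'+C\left(S^3+A(\delta)\right)+o(1).$$
By Gr\"onwall's lemma, $\limsup_{\nu\to0}\mathcal{D}_\nu(T)\leq C(S^3+A(\delta))$. Neither the left side nor $C$ depends on $\delta$. Letting $\delta\to0$ proves the theorem.
\end{proof}

\section{The Case of Potential Flows}\label{potential}
Let $D$ be doubly connected or a channel, and let $F=0$. Let $\bar\psi$ be harmonic, with constant values $c_-<c_+$ on the two walls. Then $\bar B=\nabla^\perp\bar\psi$ and $\bar u=g\bar B$ solve \eqref{ideal} for every constant $g$. This family includes the uniform stream in a uniform field, and potential flow around an obstacle of any smooth shape inside a container. For these flows no Gr\"onwall argument is needed.
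\begin{theorem}\label{long}
Let $|g|<2\sqrt\lambda/(1+\lambda)$ and let the initial data converge as in Hypothesis \ref{H2}. If $\nu T_\nu\to0$, then $\mathcal{D}_\nu(T_\nu)\to0$. Conversely, if $g\neq0$ and $(u_0,B_0)=(\bar u,\bar B)$, then $\mathcal{D}_\nu(T_\nu)\to0$ implies $\nu T_\nu\to0$.
\end{theorem}
\begin{proof}
Take $g_\pm=g$. Then $f=g$, $\bar M=\bar u$ and $\bar\omega=\bar j=0$. Hence $I_3=I_4=I_5=0$. The middle term of \eqref{msplit} vanishes, so \eqref{coercive} holds without $\|\theta\|^2$. The estimates of $I_1$ and $I_2$, together with \eqref{area}, give for every $T$
$$\mathcal{D}_\nu(T)\leq C\left(E(0)+A(\delta)\right)+C_\delta\Big(\sqrt{\nu T}+\nu T+\nu\int_0^T\int_{\partial D}|B|^3\Big).$$
The constants do not depend on $T$, since $F=0$. Take $T=T_\nu$, let $\nu\to0$ using Proposition \ref{key}, and then let $\delta\to0$.

For the converse, note that $\theta$ vanishes on all of $\partial D$. Thus $\langle b,\bar B\rangle=0$ and $\|b\|\leq C_D\|j\|$. Also $\|u\|\leq C_D\|\omega\|$. By \eqref{energyeq} there is $c>0$ with
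$$\frac{d}{dt}\left(\|u\|^2+\|b\|^2\right)\leq-2c\nu\left(\|u\|^2+\|b\|^2\right).$$
Therefore $\|u(T_\nu)-\bar u\|\geq(1-e^{-c\nu T_\nu})\|\bar u\|$.
\end{proof}

\section{The Case of a Variable Alfv\'en Ratio}\label{variable}
For a general unsteady flow the Alfv\'en ratio varies along the wall. Letting $f$ depend on $x$ then produces a cubic term, which we are unable to control by the energy. A bound on the magnetic field alone is enough to control it, with no assumption on the velocity or on any gradient.
\begin{theorem}\label{conditional}
Assume Hypotheses \ref{H1} and \ref{H2}, and let \eqref{subalf} hold for all $t\in[0,T]$. If $\sup_\nu\int_0^T\|B^\nu\|_{L^\infty}dt<\infty$, then $\mathcal{D}_\nu(T)\to0$.
\end{theorem}
\begin{proof}
Choose smooth functions $g_\pm(t,x)$, with $g_\pm=0$ near $\Gamma_\mp$, such that $g=g_-+g_+$ satisfies $\bar u=g\bar B$ on $\partial D$ and $g^*:=\max|g|<2\sqrt\lambda/(1+\lambda)$. Define $M,\bar M,m$ as in Section \ref{energy}, now with $f=g(t,x)$ and $f_\delta=g\xi_\delta$. Put
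$$\theta_\pm=\int_{c_\pm}^{\psi}\xi_\delta(r)\,dr-(\bar\psi-c_\pm),\qquad q=\sum_\pm\theta_\pm\nabla^\perp g_\pm .$$
By \eqref{maxpr}, $\theta_\pm=0$ on $\Gamma_\pm$ and $|\theta_\pm|\leq|\theta|+C\delta$. Moreover $\nabla^\perp\theta_\pm=\xi_\delta(\psi)B-\bar B$. It follows that $q=0$ on $\partial D$, that $m+q=\nabla^\perp\sum_\pm g_\pm\theta_\pm\in H$, and that $w-m-q\in V$. With constants that now depend on $g_\pm$,
$$\|\theta_\pm\|_{H^1}^2\leq C\left(E+|\mathcal{L}|+\delta^2\right),\qquad\|\nabla q\|_{L^\infty}\leq C\left(1+\|B\|_{L^\infty}\right).$$
We also have
$$\partial_t(m+q)=\nabla^\perp\sum_\pm\theta_\pm\partial_tg_\pm+\nabla^\perp\big(\bar u\wedge\bar M-u\wedge M+\eta f_\delta(\psi)j\big).$$
So the computation of Lemma \ref{identity} applies to $\mathcal{E}=E-\langle w,m+q\rangle$, with three changes. The field $\tilde m$ becomes $\nabla^\perp\sum_\pm\theta_\pm\partial_tg_\pm$. The viscous term becomes $\nu\langle\Delta u,w-m-q\rangle$. Finally, by \eqref{stress}, $Q$ gains the term
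$$-\int_D\big(\TT(u)-\TT(\bar u)-\TT(B)+\TT(\bar B)\big):\nabla q\leq C\|\nabla q\|_{L^\infty}E+CE^{1/2}\|\nabla q\| .$$
Consequently $I_5\leq C(1+\|B\|_{L^\infty})E+C(|\mathcal{L}|+\delta^2)$.

The estimates of $I_1$ and $I_2$ are unchanged, and $I_4=0$. The new terms in $\curl(w-m-q)$ are $-\xi_\delta(\psi)\nabla g\wedge B$ and $-\curl q$. They are bounded in $L^2$, so they are estimated together with $I_3$. Since $\|q\|\leq C(\|\theta\|+\delta)$, inequality \eqref{coercive} holds with $C\delta^2$ added on the right. As in Section \ref{mainproof}, Gr\"onwall's lemma gives
$$\limsup_{\nu\to0}\mathcal{D}_\nu(T)\leq C\left(A(\delta)+\delta^2\right)\exp\Big(C\sup_\nu\int_0^T\|B^\nu\|_{L^\infty}dt\Big),$$
and we let $\delta\to0$.
\end{proof}

\end{document}
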